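\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{them}{Theorem}
\renewcommand{\thethem}{\Alph{them}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GExt}{G-Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DG}{\mathcal{D}(G)}
\newcommand{\Ch}{\mathrm{Ch}(\mathcal{G})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hc}{\mathit{Hom}}

\begin{document}

\title{Models for the $G$-derived category via character duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

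\begin{abstract}
Gillespie attached a derived category $\DG$ to each generator $G=\oplus G_i$ of a Grothendieck category. He gave it a projective model structure and, for finitely presented $G_i$, an injective one. We give a short proof of his theorem. The character dual of $\Hom(G_i,-)$ is represented on the homotopy category by a complex with three terms. These complexes supply enough relative injectives, and one countable tower built from them resolves any complex. This replaces the purity and deconstruction arguments on which the injective model has rested. We also recover the two associated recollements.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the homological algebra seen by a fixed generator $G=\oplus G_i$ of a Grothendieck category $\cG$. A complex $X$ is \emph{$G$-acyclic} when $\Hom(G,X)$ is acyclic, and a chain map $f$ is a \emph{$G$-homology isomorphism} when $\Hom(G,f)$ is a quasi-isomorphism. Inverting these maps gives the \emph{$G$-derived category} $\DG$. For $G=R$ it is the derived category of the ring $R$, and when the $G_i$ run over all finitely presented objects it is the pure derived category. We give a new proof of the main theorem of Gillespie's paper \cite{gillespie}. The remaining terms are defined in Section~\ref{sec-exact}.

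\begin{them}[Gillespie]\label{them-A}
Let $\{G_i\}$ be a generating set of a Grothendieck category $\cG$, and put $G=\oplus G_i$.
\begin{enumerate}
\item $\Ch$ has a cofibrantly generated \textbf{$\boldsymbol G$-projective model structure}. Its weak equivalences are the $G$-homology isomorphisms, so its trivial objects are the $G$-acyclic complexes. Its fibrations are the $G$-epimorphisms, and its cofibrations are the degreewise split monomorphisms with semi-$G$-projective cokernel. The homotopy category $\DG$ is a well generated triangulated category.
\item Suppose the $G_i$ are finitely presented. Then $\DG$ is compactly generated, and $\Ch$ has a \textbf{$\boldsymbol G$-injective model structure} with the same weak equivalences. Its cofibrations are the $G$-monomorphisms, and its fibrations are the degreewise split epimorphisms with semi-$G$-injective kernel.
\item For $A,B\in\cG$, the group $\DG(A,\Sigma^nB)$ is the Yoneda group $\GExt^n(A,B)$ of $n$-fold $G$-exact sequences. A $G$-projective resolution of $A$ is a cofibrant replacement in \textup{(1)}, a $G$-injective coresolution of $B$ is a fibrant replacement in \textup{(2)}, and either one computes this group.
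\end{enumerate}
\end{them}

The difficult part is the injective model. In \cite{gillespie} it is obtained by filtering every object, and then every $G$-acyclic complex, by small subobjects. That uses the uniformization and purity theorems of \cite{adamek-rosicky} and a back and forth construction. The filtrations are turned into complete cotorsion pairs, and these into a model structure by Hovey's correspondence \cite{hovey}. The general theory in \cite{saorin-stovicek,stovicek,gillespie-book} follows the same route. Krause \cite{krause-approx} gets the right adjoint of $K(\cG)\to\DG$ from El Bashir's theorem on precovers, while the truncation methods of \cite{cnps,kelly} take enough injectives as an input.

We use duality instead. Write $M^+=\Hom_\Z(M,\mathbb Q/\Z)$. For each finitely presented $C$ we construct a complex $Q=(Q_2\to Q_1\to Q_0)$, with $Q_1$ and $Q_0$ injective, such that
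\[
K(\cG)(X,Q)\cong\big(H_0\Hom(C,X)\big)^+
\]
for all complexes $X$. Taking $C=G_i$ settles both existence problems. The top terms $Q_2$ detect $G$-monomorphisms, so there are enough $G$-injectives. The shifts of the $Q$'s detect $G$-homology, so the usual attachment of cells can be run backwards, and it ends after $\omega$ steps. No subobject has to be found and no cardinal has to be chosen for this. The model axioms are then checked directly, once for both structures. Apart from textbook homological algebra, the proof of Theorem~\ref{them-A} quotes only the description of a locally finitely presented category by left exact functors, and Krause's form of the definition of well generated.

Several of the ideas have earlier sources. The closest is the work of Oppermann, Psaroudakis and Stai \cite{ops}, who use partial Serre duals in the homotopy category of modules to obtain pure-injective resolutions. The existence of $Q$ (Proposition~\ref{prop-dual}) is due to Krause \cite[Section~2]{krause-AR}, who deduces it from the flat cover theorem. We give an elementary proof, which starts from the device of dualizing an injective embedding, familiar for coherent rings \cite{xu}. For modules, Corollary~\ref{cor-injectives} goes back to Warfield \cite{warfield} and Auslander \cite{auslander}. The projective model was first available from Christensen and Hovey \cite{christensen-hovey}, and our cell constructions are the standard ones of \cite{spaltenstein,neeman}. What we contribute is the direct proof of Proposition~\ref{prop-dual} and the observation that it yields the whole injective model.

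For completeness we also prove the other results announced in \cite{gillespie}. Let $K_G(Inj)$ be the homotopy category of complexes of $G$-injectives, and let the subscript $G\text{-ac}$ denote the subcategory of $G$-acyclic complexes.

\begin{them}[Gillespie]\label{them-B}
Suppose the $G_i$ are finitely presented.
\begin{enumerate}
\item $K_{G\text{-ac}}(\cG)\to K(\cG)\to\DG$ is part of a recollement.
\item The $G$-injective model structure is cofibrantly generated.
\item $K_{G\text{-ac}}(Inj)\to K_G(Inj)\to\DG$ is part of a recollement.
\end{enumerate}
\end{them}

Theorem~\ref{them-A} is proved in Sections~\ref{sec-exact}--\ref{sec-inj}, and Theorem~\ref{them-B} in Section~\ref{sec-recoll}. Parts (2) and (3) of Theorem~\ref{them-B} do use a short form of the usual argument with small subobjects. Nothing else depends on it.

\section{Examples}

We describe $Q$ in two cases. They serve only as illustration.

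\subsection{Modules over a ring.}
Let $P_1\to P_0\to C\to0$ be a presentation by finitely generated projectives, and put $\nu P=\Hom_R(P,R)^+$. This module is injective, and $\Hom(X,\nu P)\cong\Hom(P,X)^+$. So we may take
\[
Q=\big((\Tr C)^+\to\nu P_1\to\nu P_0\big),
\]
where $\Tr C$ is the Auslander transpose. For $C=R$ this is the injective cogenerator $R^+$ in degree zero.

\subsection{The projective line.}
Let $\cG$ be the category of quasi-coherent sheaves on $\mathbf P^1$ over a field $k$, and let $C=\mathcal O(n)$. There are no projective presentations here. However, Serre duality gives $\Hom(C,-)^+\cong\Ext^1(-,T)$ with $T=\mathcal O(n-2)\otimes_kk^+$. So we may take for $Q$ an injective resolution $T\to Q_1\to Q_0$.

\section{$G$-exact sequences and model structures}\label{sec-exact}

Differentials lower degree, and objects of $\cG$ are viewed as complexes in degree $0$. We write $\hc(X,Y)$ for the total Hom complex and $[X,Y]=H_0\hc(X,Y)$ for the morphisms in the homotopy category $K(\cG)$. The disk $D^n(A)$ is $1_A$ placed in degrees $n$ and $n-1$.

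\subsection{Basic notions.}\label{subsec-basic}
A map $p$ is a \textbf{$\boldsymbol G$-epimorphism} if $\Hom(G,p)$ is onto, or equivalently if every $\Hom(G_i,p)$ is. It is then an epimorphism, since $G$ generates. The short exact sequence it ends is called \textbf{$\boldsymbol G$-exact}, and its kernel is a \textbf{$\boldsymbol G$-monomorphism}. For chain maps these terms are meant degreewise. An object $A$ is \textbf{$\boldsymbol G$-projective}, resp.\ \textbf{$\boldsymbol G$-injective}, if $\Hom(A,-)$, resp.\ $\Hom(-,A)$, is exact on $G$-exact sequences. The evaluation $G^{(\Hom(G,A))}\to A$ is a $G$-epimorphism, so there are enough $G$-projectives.

Both classes of maps are closed under retracts, and $(f,p)\colon Y\oplus B\to A$ is a $G$-epimorphism whenever $p$ is one. Dually, let $j\colon A\to B$ be a $G$-monomorphism and $f\colon A\to Y$ any map, with pushout $Z$. A map $G\to Z/Y=B/A$ lifts to $B$. Hence $Z\to Z/Y$ and $Y\oplus B\to Z$ are $G$-epimorphisms, so $Y\to Z$ and $(f,j)\colon A\to Y\oplus B$ are $G$-monomorphisms.

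Let $\cW$ be the class of $G$-acyclic complexes, a thick subcategory of $K(\cG)$. Each $W\in\cW$ is spliced from the $G$-exact sequences $Z_nW\to W_n\to Z_{n-1}W$. So $\Hom(P,W)$ and $\Hom(W,E)$ are acyclic for $G$-projective $P$ and $G$-injective $E$. A \textbf{weak equivalence} is a $G$-homology isomorphism, that is, a map with cone in $\cW$. A $G$-epimorphism (resp.\ $G$-monomorphism) is a weak equivalence exactly when its kernel (resp.\ cokernel) is in $\cW$.

A complex $P$ of $G$-projectives is \textbf{semi-$\boldsymbol G$-projective} if $\hc(P,W)$ is acyclic for all $W\in\cW$. \textbf{Semi-$\boldsymbol G$-injective} complexes $I$ are defined dually. Inverting the weak equivalences identifies homotopic maps, so $\DG$ is the Verdier quotient $K(\cG)/\cW$. In particular it is triangulated, and
\begin{equation}\label{eq-hom}
\DG(P,X)=[P,X],\qquad \DG(X,I)=[X,I].
\end{equation}

\subsection{Attaching cells.}
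Let $\cS$ be a class of complexes closed under shifts. An \textbf{$\boldsymbol\cS$-cell complex} is the colimit of a continuous well ordered chain $0=C^0\to C^1\to\cdots$ of degreewise split monomorphisms whose cokernels are direct sums of members of $\cS$. These members are its \emph{cells}. As a graded object, it is the direct sum of its cells. The next lemma holds in any cocomplete abelian category, and we will use it in both $\cG$ and $\cG^{\mathrm{op}}$.

\begin{lemma}\label{lemma-cells}
\begin{enumerate}
\item If $\hc(S,Y)$ is acyclic for all $S\in\cS$, then $\hc(C,Y)$ is acyclic for every $\cS$-cell complex $C$.
\item Let $\cS$ be a set and $\lambda$ a limit ordinal. Each complex $X$ begins a continuous chain $X=W^0\to W^1\to\cdots\to W^\lambda$ of degreewise split monomorphisms such that $W^\lambda/X$ is an $\cS$-cell complex and every chain map $S\to W^\alpha$, with $S\in\cS$ and $\alpha<\lambda$, becomes null homotopic in $W^{\alpha+1}$.
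\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $f\colon C\to\Sigma^nY$, we build compatible null homotopies on the $C^\alpha$. Extend the one on $C^\alpha$ to a graded map $h$ on $C^{\alpha+1}$. Then $f-dh-hd$ induces a chain map on $C^{\alpha+1}/C^\alpha$. This map has a null homotopy, which we add to $h$. At limit ordinals pass to the colimit.

(2) Let $W^{\alpha+1}$ be the cone of $\oplus S\to W^\alpha$, where the sum runs over all chain maps $S\to W^\alpha$ with $S\in\cS$.
\end{proof}

\subsection{From resolutions to models.}

\begin{proposition}\label{prop-model}
\begin{enumerate}
\item If every complex $X$ admits a weak equivalence $P\to X$ with $P$ semi-$G$-projective, then the three classes of maps in Theorem~\ref{them-A}\textup{(1)} form a model structure.
\item If every object has a $G$-monomorphism to a $G$-injective, and every complex $X$ admits a weak equivalence $X\to I$ with $I$ semi-$G$-injective, then the three classes in Theorem~\ref{them-A}\textup{(2)} form a model structure.
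\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1). Reversing all arrows gives (2), since the facts used from Subsection~\ref{subsec-basic} hold on both sides. The retract and two out of three axioms are clear.

\emph{Lifting.} Let $j\colon A\to B$ be a cofibration with cokernel $P$, and let $p\colon X\to Y$ be a fibration with kernel $K$. As $B_n\cong A_n\oplus P_n$ with $P_n$ a $G$-projective, the sequence
\[
0\to\hc(P,K)\to\hc(B,X)\to\hc(A,X)\times_{\hc(A,Y)}\hc(B,Y)\to0
\]
is exact. If $p$ is a weak equivalence, then $K\in\cW$. If $j$ is one, then $P\in\cW$, so $[P,P]=0$ and $P$ is contractible. In either case $\hc(P,K)$ is acyclic. So the surjection above is onto on $0$-cycles, which is the lifting property.

\emph{Factorization.} Let $f\colon X\to Y$. Choose $G$-epimorphisms $F_n\to Y_n$ from $G$-projectives. They give a $G$-epimorphism to $Y$ from the contractible complex $D=\oplus_nD^n(F_n)$. Then $X\to X\oplus D\to Y$ is a trivial cofibration followed by a fibration.

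Next choose a weak equivalence $g\colon P\to\Sigma^{-1}\Cone(f)$ with $P$ semi-$G$-projective. Its components are a chain map $u\colon P\to X$ and a null homotopy of $fu$, so they extend $f$ to a map $h\colon\Cone(u)\to Y$. Up to signs $\Cone(h)=\Sigma\Cone(g)$, so $h$ is a weak equivalence. Thus $X\to\Cone(u)\oplus D\to Y$ is a cofibration followed by a trivial fibration.
\end{proof}

The resolutions and embeddings constructed below are functorial, so these factorizations are too. A model structure is determined by its weak equivalences together with either one of the other two classes, so ours are the structures of \cite{gillespie}.

\section{The $G$-derived category}\label{sec-proj}

Fix an uncountable regular cardinal $\lambda$ exceeding the number of subobjects of each $G_i$. A map from $G_i$ to a $\lambda$-directed union of subobjects factors through one of them, because their preimages form a $\lambda$-directed cover of $G_i$ with fewer than $\lambda$ members. In this section, cell complexes are built from $\cS=\{\Sigma^nG_i\}$. They are semi-$G$-projective by Lemma~\ref{lemma-cells}(1).

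\subsection{The projective model.}

\begin{theorem}\label{them-proj}
Every complex $X$ admits a weak equivalence from a cell complex. Hence the $G$-projective model structure exists, and it is cofibrantly generated.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma-cells}(2). Each cycle of $\Hom(G_i,W^\lambda)$ comes from some $W^\alpha$ with $\alpha<\lambda$, and it is a boundary in $W^{\alpha+1}$. So $W^\lambda\in\cW$. The connecting map $\Sigma^{-1}(W^\lambda/X)\to X$ has cone $W^\lambda$ and is therefore a weak equivalence. Now Proposition~\ref{prop-model} applies.

A map $p$ is a (trivial) fibration if and only if each $\Hom(G_i,p)$ is a surjection (a surjective quasi-isomorphism). As for abelian groups \cite[Section~2.3]{hovey-book}, this says that the maps $0\to D^n(G_i)$ generate the trivial cofibrations, and together with the maps $\Sigma^{n-1}G_i\to D^n(G_i)$ they generate the cofibrations.
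\end{proof}

\subsection{Generators.}
By \cite[Theorem~A]{krause-well}, a triangulated category with coproducts is well generated if and only if it has a set $\cT$ of objects with the following properties.
\begin{enumerate}
\item[(G1)] Every nonzero object receives a nonzero map from a member of $\cT$.
\item[(G2)] The maps $f$ with $\Hom(T,f)$ onto for all $T\in\cT$ are closed under coproducts.
\item[(G3)] For some cardinal $\lambda$, every map from a member of $\cT$ to a coproduct factors through fewer than $\lambda$ summands.
\end{enumerate}

\begin{corollary}\label{cor-generated}
$\DG$ is well generated. If the $G_i$ are finitely presented, their shifts form a set of compact generators.
\end{corollary}

\begin{proof}
By Theorem~\ref{them-proj} and \eqref{eq-hom}, $\DG$ is equivalent to the homotopy category of cell complexes, where coproducts are direct sums. We have $[\Sigma^nG_i,X]=H_n\Hom(G_i,X)$. So the $\Sigma^nG_i$ satisfy (G1), and they are compact when the $G_i$ are finitely presented.

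In general, let $\cT$ represent the cell complexes with fewer than $\lambda$ cells. Consider a chain map $T\to\oplus Y_j$, with $T\in\cT$ and the $Y_j$ cell complexes. Its image lies in the sum of fewer than $\lambda$ cells, and so does the differential of any one cell. Adjoin the cells needed for these differentials, and repeat countably often. This factors the map through a subcomplex $\oplus T_j$ with fewer than $\lambda$ cells in all, where $T_j\subseteq Y_j$ is spanned by cells and so belongs to $\cT$. This proves (G3). It also proves (G2), since the maps $T_j\to Y_j$ can be lifted separately.
\end{proof}

\subsection{The groups $\boldsymbol{\GExt^n}$.}\label{subsec-ext}
Let $P\to A$ be a $G$-projective resolution, meaning that the $P_n$ are $G$-projective and the augmented complex is $G$-acyclic. The brutal truncations build $P$ from shifts of $G$-projectives, so $P$ is semi-$G$-projective by Lemma~\ref{lemma-cells}(1). It is thus a cofibrant replacement of $A$, and \eqref{eq-hom} gives
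\[
\DG(A,\Sigma^nB)=[P,\Sigma^nB]=H^n\Hom(P,B).
\]
This is the Yoneda group by the classical comparison \cite[III.6]{maclane}. Indeed, for $n\geq1$ a cocycle is a map from the $n$th syzygy $\Omega$ to $B$, and pushing out $\Omega\to P_{n-1}\to\cdots\to P_0\to A$ along it gives an $n$-fold $G$-exact sequence. Conversely, $1_A$ lifts, uniquely up to homotopy, to a map from $P$ to any such sequence, and its component in degree $n$ is a cocycle. These constructions are mutually inverse on classes.

Dually, a $G$-injective coresolution $B\to I$ is a weak equivalence to a semi-$G$-injective complex, and $\DG(A,\Sigma^nB)=H^n\Hom(A,I)$. To finish the proof of Theorem~\ref{them-A}, it remains to verify the hypotheses of Proposition~\ref{prop-model}(2).

\section{The injective model for finitely presented generators}\label{sec-inj}

From now on the $G_i$ are finitely presented. Let $\cF$ be the essentially small category of finitely presented objects of $\cG$. We use two standard facts \cite[Chapter~1]{adamek-rosicky}, \cite[Sections~1--2]{crawley-boevey}. First, each $X\in\cG$ is the colimit of the filtered diagram of all maps $F\to X$ with $F\in\cF$. Second, $X\mapsto\Hom(-,X)|_{\cF}$ is an equivalence from $\cG$ to the category of contravariant additive functors $\cF\to\mathbf{Ab}$ that take cokernels to kernels.

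\subsection{The dual of a finitely presented object.}

\begin{proposition}\label{prop-dual}
For each $C\in\cF$ there is an exact sequence of functors on $\cG$
\[
0\to\Hom(-,Q_2)\to\Hom(-,Q_1)\to\Hom(-,Q_0)\to\Hom(C,-)^+\to0
\]
in which $Q_0$ and $Q_1$ are injective.
\end{proposition}

\begin{proof}
Put $\Phi=\Hom(C,-)^+$.

(Step 1) \emph{We find a presentation of $\Phi$.} In the Grothendieck category of covariant additive functors $\cF\to\mathbf{Ab}$, choose an exact sequence
\[
0\to\Hom(C,-)\to E^0\to E^1
\]
with each $E^j$ injective. An exact sequence $F'\to F\to F''\to0$ in $\cF$ gives an exact sequence $0\to\Hom(F'',-)\to\Hom(F,-)\to\Hom(F',-)$. Mapping it into $E^j$ shows, by Yoneda's lemma, that $E^j$ preserves cokernels. So $(E^j)^+$ takes cokernels to kernels, and $(E^1)^+\to(E^0)^+$ is represented by a map $A_1\to A_0$ in $\cG$.

Given $X\in\cG$, evaluate the displayed sequence at each $F\to X$, take the filtered colimit, and dualize. We have $\varinjlim\Hom(C,F)=\Hom(C,X)$ and $(\varinjlim E^j(F))^+=\varprojlim\Hom(F,A_j)=\Hom(X,A_j)$. The result is an exact sequence, natural in $X$,
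\[
\Hom(X,A_1)\to\Hom(X,A_0)\xrightarrow{\ \varepsilon\ }\Phi(X)\to0.
\]

(Step 2) \emph{We make its terms injective.} Suppose a contravariant functor $\Psi$ is a quotient of some $\Hom(-,A)$ and takes monomorphisms to surjections. Embed $A$ in an injective $I$. The generator in $\Psi(A)$ extends to $\Psi(I)$, so $\Psi$ is also a quotient of $\Hom(-,I)$.

This applies to $\Phi$, because $\Phi(V/U)\to\Phi(V)\to\Phi(U)\to0$ is exact for all $U\subseteq V$. We get an epimorphism $\pi\colon\Hom(-,Q_0)\to\Phi$ with $Q_0$ injective. It applies equally to $\Psi=\ker\pi$, as we now check.

By Yoneda's lemma, $\pi=\varepsilon v_*$ for some $v\colon Q_0\to A_0$. So $\Psi$ consists of the maps that factor through the pullback $Q_0\times_{A_0}A_1$, and it is a quotient of a representable functor. Now let $U\subseteq V$ and $x\in\Psi(U)$. Extend $x$ to $y\colon V\to Q_0$. Then $\pi(y)$ vanishes on $U$, so it comes from $\Phi(V/U)$. Hence $\pi(y)=\pi(z)$ for a map $z\colon V\to Q_0$ vanishing on $U$, and $y-z\in\Psi(V)$ extends $x$.

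Thus $\Psi$ is the image of $\Hom(-,Q_1)$ under a map $Q_1\to Q_0$ with $Q_1$ injective. Let $Q_2$ be the kernel of this map.
\end{proof}

Write $Q^i=(Q^i_2\to Q^i_1\to Q^i_0)$ for the complex obtained from $C=G_i$. Every complex $X$ gives a natural exact sequence of complexes
\begin{equation}\label{eq-four}
0\to\Hom(X,Q^i_2)\to\Hom(X,Q^i_1)\to\Hom(X,Q^i_0)\to\Hom(G_i,X)^+\to0.
\end{equation}
Since $\hc(X,Q^i)$ is the total complex of the first three terms, it is quasi-isomorphic to the fourth. So there are natural isomorphisms
\begin{equation}\label{eq-dual}
[X,\Sigma^nQ^i]\cong\big(H_n\Hom(G_i,X)\big)^+.
\end{equation}

\subsection{Enough $\boldsymbol G$-injectives.}

\begin{corollary}\label{cor-injectives}
Let $J$ be an injective cogenerator of $\cG$, and put $E=J\times\prod_iQ^i_2$. Then $E$ is $G$-injective, and for each $A\in\cG$ the canonical map $A\to E^{\Hom(A,E)}$ is a $G$-monomorphism. So the $G$-injectives are the summands of powers of $E$.
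\end{corollary}

\begin{proof}
Let $X$ be a short exact sequence, viewed as a complex. The two middle terms of \eqref{eq-four} are then acyclic, so $\Hom(X,Q^i_2)$ is acyclic if and only if $\Hom(G_i,X)$ is. It follows that $X$ is $G$-exact if and only if $\Hom(X,E)$ is exact. In particular $E$ is $G$-injective. The canonical map is monic because $J$ cogenerates, and every map $A\to E$ extends along it. So it is a $G$-monomorphism.
\end{proof}

\subsection{The injective model.}

\begin{theorem}\label{them-inj}
Every complex $X$ admits a weak equivalence to a semi-$G$-injective complex. Hence the $G$-injective model structure exists.
\end{theorem}

\begin{proof}
The terms of $Q^i$ are $G$-injective, so $Q^i$ is semi-$G$-injective by \eqref{eq-dual}. Apply Lemma~\ref{lemma-cells} in $\cG^{\mathrm{op}}$, with the set $\{\Sigma^nQ^i\}$ and the ordinal $\omega$. We obtain a tower of degreewise split epimorphisms
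\[
X=W^0\leftarrow W^1\leftarrow W^2\leftarrow\cdots,\qquad W=\varprojlim W^k,
\]
such that the kernel $I$ of $W\to X$ is semi-$G$-injective and all the maps $[W^k,\Sigma^nQ^i]\to[W^{k+1},\Sigma^nQ^i]$ are zero.

Fix $i$ and put $M^k=\Hom(G_i,W^k)$. By \eqref{eq-dual}, the surjections $M^{k+1}\to M^k$ are zero on homology. So in the exact sequence
\[
0\to\Hom(G_i,W)\to\prod_kM^k\xrightarrow{\ 1-\mathrm{shift}\ }\prod_kM^k\to0
\]
the map $1-\mathrm{shift}$ is the identity on homology. Therefore $W\in\cW$, and the connecting map $X\to\Sigma I$ is a weak equivalence. Together with Corollary~\ref{cor-injectives}, this verifies the hypotheses of Proposition~\ref{prop-model}(2).
\end{proof}

Theorem~\ref{them-A} is now proved.

\section{The two recollements}\label{sec-recoll}

Recall that an exact functor $q\colon\cT\to\mathcal D$ of triangulated categories with a left adjoint and a fully faithful right adjoint gives a recollement $\ker q\to\cT\to\mathcal D$ \cite[Sections~4.9 and~4.13]{krause-loc}. By \eqref{eq-hom}, the resolutions of Theorems~\ref{them-proj} and~\ref{them-inj} are such adjoints for $K(\cG)\to\DG$. This proves Theorem~\ref{them-B}(1). The other two parts need the following version of the usual construction of small pure subobjects.

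\begin{lemma}\label{lemma-small}
There is a set $\cU$ of complexes such that every nonzero complex $X$ admits a $G$-monomorphism $U\to X$ with $0\neq U\in\cU$, and with $U\in\cW$ if $X\in\cW$.
\end{lemma}

\begin{proof}
Let $S$ range over the complexes $D^n(G_i)$ and $\Sigma^nG_i$, which are finitely presented in $\Ch$. Let $U^0$ be the image of a nonzero map $D^n(G_i)\to X$. Given $U^k\subseteq X$, represent each class in each $\Ext^1_{\Ch}(S,U^k)$ by a sequence $0\to U^k\to B\to S\to0$. Whenever the inclusion $U^k\to X$ extends to $B$, choose one extension $b_B$. Let $U^{k+1}$ be the sum of the images of the $b_B$, and put $U=\bigcup U^k$. Now $U^{k+1}$ is a quotient of $\oplus B$, an object depending only on $U^k$, and $U$ is a quotient of $\oplus U^k$. By induction, $U$ lies in a set of isomorphism classes independent of $X$.

We claim that every map $S\to X/U$ lifts to $X$. It factors through some $X/U^k$, and pulling back $X\to X/U^k$ gives one of the extensions $B$ with a map $b\colon B\to X$ extending the inclusion. Then $b-b_B$ induces a map $S\to X$. This is a lift, since $b_B$ lands in $U$.

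For $S=D^n(G_i)$ the claim says that $U\to X$ is a $G$-monomorphism. For $S=\Sigma^nG_i$ it shows that the connecting maps vanish, so that $H_*\Hom(G_i,U)$ embeds in $H_*\Hom(G_i,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-B}\textup{(2)}]
For $U\in\cU$ choose a $G$-exact sequence $K_U\to P_U\to U$, where $P_U$ is a sum of disks on $G$-projectives. The maps $k_U\colon K_U\to P_U$ are cofibrations, and they are trivial when $U\in\cW$. All objects of $\Ch$ are small. So it suffices to write each (trivial) cofibration $A\to B$ as a transfinite composite of pushouts of maps $k_U$ (with $U\in\cW$).

We build a continuous chain $A=B^0\subseteq B^1\subseteq\cdots$ such that each $B^\alpha\to B$ is a (trivial) cofibration. If $B^\alpha\neq B$, let $B^{\alpha+1}/B^\alpha$ be the subcomplex $U$ of $B/B^\alpha$ given by Lemma~\ref{lemma-small}. The condition passes to $B^{\alpha+1}$ since $G$-epimorphisms compose, and to unions since the $\Hom(G_i,-)$ preserve direct limits. The chain increases strictly, so it reaches $B$. Finally, $B^{\alpha+1}\to U$ is a pullback of $B\to B/B^\alpha$ and hence a $G$-epimorphism. Lifting $P_U\to U$ along it exhibits $B^\alpha\to B^{\alpha+1}$ as a pushout of $k_U$.
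\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-B}\textup{(3)}]
Theorem~\ref{them-inj} gives a fully faithful right adjoint of $K_G(Inj)\to\DG$. We must find a left adjoint. Given $X$, take a weak equivalence $P\to X$ with $P$ semi-$G$-projective. Apply the small object argument \cite[Theorem~2.1.14]{hovey-book} to $P\to0$ and the set of maps $D^n(k)$, where $k$ is any component of any $k_U$. This gives a transfinite composite $P\to L$ of pushouts of these maps, such that each $L_n$ is injective relative to every $k$. So $D^1(L_n)\to0$ has the right lifting property for the $k_U$, and hence for all $G$-monomorphisms. Therefore $L_n$ is $G$-injective.

A degreewise split epimorphism whose kernel has $G$-injective terms has the right lifting property for the $D^n(k)$, and hence for $P\to L$. For a complex $Y$ of $G$-injectives, apply this to $Y\to0$ and to the projection from the path object of $Y$ to $Y\times Y$. We find that $[L,Y]\to[P,Y]=\DG(X,Y)$ is surjective and injective. So $X\mapsto L$ is the required left adjoint.
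\end{proof}

\begin{thebibliography}{99}

\bibitem{adamek-rosicky} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{auslander} M.~Auslander, \emph{Functors and morphisms determined by objects}, in: Representation theory of algebras (Philadelphia, 1976), Dekker, 1978, 1--244.

\bibitem{cnps} W.~Chach\'olski, A.~Neeman, W.~Pitsch and J.~Scherer, \emph{Relative homological algebra via truncations}, Doc. Math. 23 (2018), 895--937.

\bibitem{christensen-hovey} J.~D.~Christensen and M.~Hovey, \emph{Quillen model structures for relative homological algebra}, Math. Proc. Cambridge Philos. Soc. 133 (2002), 261--293.

\bibitem{crawley-boevey} W.~Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra 22 (1994), 1641--1674.

\bibitem{gillespie} J.~Gillespie, \emph{The derived category with respect to a generator}, Ann. Mat. Pura Appl. 195 (2016), 371--402; arXiv:1406.2514.

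\bibitem{gillespie-book} J.~Gillespie, \emph{Abelian model category theory}, Cambridge Univ. Press, 2025.

\bibitem{hovey-book} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{hovey} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. 241 (2002), 553--592.

\bibitem{kelly} J.~Kelly, \emph{Homotopy in exact categories}, Mem. Amer. Math. Soc. (2024); arXiv:1603.06557.

\bibitem{krause-well} H.~Krause, \emph{On Neeman's well generated triangulated categories}, Doc. Math. 6 (2001), 121--126.

\bibitem{krause-loc} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated categories, London Math. Soc. Lecture Note Ser. 375, Cambridge Univ. Press, 2010, 161--235.

\bibitem{krause-approx} H.~Krause, \emph{Approximations and adjoints in homotopy categories}, Math. Ann. 353 (2012), 765--781.

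\bibitem{krause-AR} H.~Krause, \emph{Auslander--Reiten duality for Grothendieck abelian categories}, Trans. Amer. Math. Soc. 371 (2019), 2455--2472; arXiv:1604.02813.

\bibitem{maclane} S.~Mac\,Lane, \emph{Homology}, Springer, 1963.

\bibitem{neeman} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996), 205--236.

\bibitem{ops} S.~Oppermann, C.~Psaroudakis and T.~Stai, \emph{Partial Serre duality and cocompact objects}, Selecta Math. 29 (2023); arXiv:2104.12498.

\bibitem{saorin-stovicek} M.~Saor\'in and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. 228 (2011), 968--1007.

\bibitem{spaltenstein} N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. 65 (1988), 121--154.

\bibitem{stovicek} J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, in: Advances in representation theory of algebras, Eur. Math. Soc., 2013; arXiv:1301.5206.

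\bibitem{warfield} R.~B.~Warfield, Jr., \emph{Purity and algebraic compactness for modules}, Pacific J. Math. 28 (1969), 699--719.

\bibitem{xu} J.~Xu, \emph{Flat covers of modules}, Lecture Notes in Math. 1634, Springer, 1996.

\end{thebibliography}

\end{document}
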